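\documentclass{amsart}
\usepackage{amsthm, amsfonts, amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\II}{\mathbb{I}}
\newcommand{\Lift}{\mathsf{L}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\Horn}{\Lambda^2_1}
\newcommand{\defeq}{\mathrel{:\equiv}}

\begin{document}

\title{Sierpi\'nski Completeness from the Endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In homotopy type theory with an interval, the Sierpi\'nski cone of a type maps to its partial map classifier. A type is \emph{Sierpi\'nski complete} when it is orthogonal to all these comparison maps. Bakke, Sterling, Williams and Ye proved that it is enough to test the comparison maps of the propositions $(i=1)$. The hard part of their proof constructs a two-dimensional coherence by path induction.

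We give a short proof of their theorem, in the same generality, that involves no computation with paths. The comparison map lies over the interval, commutes with restriction to smaller points, and is invertible at both endpoints. For any map with these properties, unique diagonal fillers give a formula for the inverse of precomposition, and each inverse law takes one line to check. The argument also identifies Sierpi\'nski completeness with based Segal completeness without assuming the interval conservative.
\end{abstract}

\maketitle

\section{Introduction}

Classically, the poset $X_\bot$ obtained by giving a poset $X$ a new least element can be described from two sides. A map out of $X_\bot$ is a map out of $X$ together with a lower bound for its values. A map into $X_\bot$ is a map into $X$ defined on an upward closed subset. The first description makes $X_\bot$ a lax colimit, the \emph{Sierpi\'nski cone}, and the second makes it the \emph{partial map classifier} $\Lift(X)$. The same agreement is familiar for domains and for categories.

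\subsection{Completeness in the synthetic setting}

In homotopy type theory with an interval $\II$, the two descriptions give different types, joined by a comparison map
\[
  \sigma_X\colon X_\bot \to \Lift(X).
\]
Pugh and Sterling~\cite{PS} observed that these maps cannot all be invertible unless the interval degenerates. They studied instead the types $C$ that are \emph{orthogonal} to them, meaning that $C^{\sigma_X}\colon C^{\Lift(X)}\to C^{X_\bot}$ is an equivalence. A type is \textbf{\emph{Sierpi\'nski complete}} when this holds for every comparison map, and \textbf{\emph{little-Sierpi\'nski complete}} when it holds for those of the propositions $(i=1)$ with $i:\II$. The second condition involves only a small family of maps, so it defines a reflective subuniverse. The main theorem of Bakke, Sterling, Williams and Ye~\cite{BSWY} is the following.

\begin{quote}
  \em Over any bounded distributive lattice $\II$, a type is Sierpi\'nski complete if and only if it is little-Sierpi\'nski complete.
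\end{quote}

We give a new proof (Corollary~\ref{cor:main}). As in \cite{BSWY}, no type is assumed truncated and no further axiom is imposed on the lattice.

\subsection{Diagonal fillers in place of coherences}

The proof in \cite[\S 4.2]{BSWY} has two halves. A retraction of $C^{\sigma_X}$ comes from a diagram of mapping cylinders and relative partial map classifiers. For a section, a map $X_\bot\to C$ is unpacked into a point, a cylinder and a glueing homotopy, and an extension is compared with each of the three. The last comparison is a square of identifications in $C$, which is filled by three path inductions.

We never unpack a map into $C$. The map $\sigma_X$ is the sum of maps $s_i\colon A_i\to B_i$ indexed by $i:\II$, and for $j\leq i$ there is a square of restrictions
\[
  \begin{tikzcd}
    A_i \ar[r]\ar[d,"s_i"'] & A_j\ar[d,"s_j"]\\
    B_i \ar[r]\ar[ur,dashed] & B_j.
  \end{tikzcd}
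\]
The maps $s_0$ and $s_1$ are equivalences, so the square has a unique filler whenever $j=0$ or $i=1$. This disjunction is exactly the condition for $j$ to lie in the little cone $(i=1)_\bot$. The fillers therefore turn a point of $B_i$ into a little cone in $X_\bot$. To extend $f\colon X_\bot\to C$ to that point, we apply $f$ to the little cone, extend the result, and evaluate at $i$. One triangle of the filler shows that this operation is a section of $C^{\sigma_X}$, and the other shows in the same way that it is a retraction.

The proof consists of Lemmas~\ref{lem:sigma} and~\ref{lem:extrapolation} and Theorem~\ref{thm:endpoint}, which rest on two elementary facts proved in \S~\ref{sec:prelim}. It uses no lemma of \cite{PS} or \cite{BSWY}.

\subsection{Discussion of related work}

The problem, the little comparison maps and based Segal completeness are due to Pugh and Sterling~\cite{PS}, who treated $0$-truncated $C$. Their result has since been applied to synthetic powerdomains by Niu and Sekiyama~\cite{NS}. They credit Reid Barton with the fibrewise description of the cone that we use throughout. For arbitrary $C$, the only earlier proof we know is that of \cite{BSWY}. Its central step has been checked in Agda, whereas our proof has not been mechanised.

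Two ideas come from these papers. The first is to build the inverse by extending from a little cone and evaluating at its generic point. The second, used in \cite{BSWY} for points in the image of the cylinder $\II\times X\to X_\bot$, is to compute such an extension by exhibiting another one. Restriction maps let us apply the second idea to all points of $X_\bot$ at once. What we add is this use of restriction together with the filler argument, and the resulting general Theorem~\ref{thm:endpoint}.

The tools are standard. We use the universal property of the closed modality~\cite{RSS}, unique choice~\cite[\S 3.9]{HoTT}, and the orthogonality of equivalences to all maps; see de Jong, Kraus and Ljungstr\"om~\cite{JKL} for fillers in homotopy type theory. Retracting one shape onto another by lattice operations is a familiar device from Riehl and Shulman~\cite{RS}.

After the main theorem we recover the comparison with Segal types from \cite{BSWY}, in slightly stronger form (\S\S~\ref{sec:based}--\ref{sec:strict}). We do not revisit the closure and exponentiability results of \cite[\S 5]{BSWY}.

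\section{Foundational preliminaries}\label{sec:prelim}

We work in homotopy type theory~\cite{HoTT} and use function extensionality without comment. Disjunction $P\lor Q$ is propositionally truncated. For a proposition $P$, the \emph{join} $P*X$ is the pushout of $P\gets P\times X\to X$, and we write $\eta\colon X\to P*X$ for its right constructor.

\begin{definition}
  A type $Y$ is \emph{$P$-connected} when $Y^P$ is contractible or, equivalently, when $P$ implies that $Y$ is contractible.
\end{definition}

\begin{lemma}\label{lem:join}
  Let $P$ be a proposition and $X$ a type.
  \begin{enumerate}
    \item The join $P*X$ is $P$-connected. If $X$ is $P$-connected, then $\eta$ is an equivalence.
    \item If $Y$ is $P$-connected, then $Y^\eta\colon Y^{P*X}\to Y^X$ is an equivalence.
    \item If $X$ is a proposition, then $P*X$ is the proposition $P\lor X$.
  \end{enumerate}
\end{lemma}

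\begin{proof}
  (1) If $P$ holds then $P\times X\to X$ is an equivalence, and if $X$ is $P$-connected then $P\times X\to P$ is one. A pushout of an equivalence is an equivalence.

  (2) The type $Y^{P*X}$ is the pullback of $Y^P\to Y^{P\times X}\gets Y^X$, and both $Y^P$ and $Y^{P\times X}$ are contractible.

  (3) By (1) and symmetry, each of $P$ and $X$ implies that $P*X$ is contractible. So $P*X$ is contractible if inhabited, and is thus a proposition. It implies, and is implied by, $P\lor X$.
\end{proof}

\begin{lemma}\label{lem:filler}
  Suppose given a commuting square
  \[
    \begin{tikzcd}
      A \ar[r,"u"]\ar[d,"s"'] & M\ar[d,"t"]\\
      B \ar[r,"v"'] & N
    \end{tikzcd}
  \]
  such that $\mathsf{isEquiv}(s)\lor\mathsf{isEquiv}(t)$. Then we can construct a map $d\colon B\to M$ with identifications $d\circ s=u$ and $t\circ d=v$.
\end{lemma}

\begin{proof}
  Consider the square of function types
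  \[
    \begin{tikzcd}
      M^B \ar[r,"t\circ -"]\ar[d,"-\circ s"'] & N^B\ar[d,"-\circ s"]\\
      M^A \ar[r,"t\circ -"'] & N^A.
    \end{tikzcd}
  \]
  Being a pullback is a proposition, so to prove that this square is a pullback we may argue by cases. In either case two parallel sides are equivalences, which suffices. The given square is an element of $M^A\times_{N^A}N^B$, and we take $d$ to be the corresponding element of $M^B$.
\end{proof}

\section{Cones and partial maps in a lattice context}

Fix a bounded distributive lattice $(\II,0,1,\sqcap,\sqcup)$; in particular $\II$ is a set. We do not assume $0\neq 1$, and we do not use $\sqcup$ until \S~\ref{sec:strict}. If $j\leq i$, then $(i=0)$ implies $(j=0)$, and $(j=1)$ implies $(i=1)$.

\subsection{The comparison map}

The Sierpi\'nski cone and the partial map classifier of a type $X$ are
\[
  X_\bot \defeq \textstyle\sum_{(i:\II)}(i=0)*X,
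  \qquad
  \Lift(X)\defeq \textstyle\sum_{(i:\II)}X^{(i=1)}.
\]
Since sums preserve pushouts, $X_\bot$ is the pushout of $\mathbf{1}\gets X\to\II\times X$, where the second map sends $x$ to $(0,x)$. As in \cite{BSWY}, the comparison map is defined for $(0=1)$-connected $X$. When $0\neq1$, every type is $(0=1)$-connected.

\begin{construction}\label{con:sigma}
  Let $X$ be $(0=1)$-connected. Then $X^{(i=1)}$ is $(i=0)$-connected, so by Lemma~\ref{lem:join}(2) there is a unique map
  \[
    \sigma_{X,i}\colon (i=0)*X\to X^{(i=1)}
    \quad\text{with}\quad
    \sigma_{X,i}\circ\eta=\const.
  \]
  The \emph{comparison map} $\sigma_X\colon X_\bot\to\Lift(X)$ is the sum of these maps.
\end{construction}

The comparison map of \cite{BSWY} lies over $\II$ and sends $(i,\eta x)$ to $(i,\const\,x)$. By the uniqueness just noted, it is our $\sigma_X$.

\subsection{Little cones and slices}

If $0=1$ then all elements of $\II$ are equal, so each proposition $(i=1)$ is $(0=1)$-connected. We write $K_i$ for its cone and $\II/i$ for $\{j\mid j\leq i\}$. By Lemma~\ref{lem:join}(3), we have a chain of subsets of $\II$:
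\begin{equation}\label{eq:chain}
  \underbrace{\{j\mid (j=0)\lor(i=1)\}}_{K_i}
  \;\subseteq\; \II/i \;\subseteq\;
  \underbrace{\{j\mid (j=1)\to(i=1)\}}_{\Lift(i=1)}.
\end{equation}
The composite inclusion is the \emph{little comparison map} $\sigma_{(i=1)}$. We write $\kappa_i\colon K_i\hookrightarrow\II/i$ for the first inclusion. The sum of the $\kappa_i$ is the inner horn inclusion
\[
  \Horn\defeq\textstyle\sum_{(i:\II)}K_i\;\hookrightarrow\;\Delta^2\defeq\sum_{(i:\II)}\II/i.
\]

\subsection{Endpoint equivalences}

We now isolate the properties of $\sigma_X$ that the proof needs.

\begin{definition}
  A \emph{family with restrictions} is a family of types $(A_i)_{i:\II}$ with maps $(-)|_j\colon A_i\to A_j$ for $j\leq i$, and identifications $a|_i=a$ for $a:A_i$.

  An \emph{endpoint equivalence} between two such families consists of maps $s_i\colon A_i\to B_i$ and identifications $s_j(a|_j)=(s_ia)|_j$ for $j\leq i$ and $a:A_i$, such that $s_0$ and $s_1$ are equivalences. We write $\Sigma s\colon\Sigma A\to\Sigma B$ for the induced map of total spaces.
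\end{definition}

We ask for no composition law, and for no compatibility between these identifications.

\begin{lemma}\label{lem:sigma}
  For $(0=1)$-connected $X$, the maps $\sigma_{X,i}$ form an endpoint equivalence.
\end{lemma}

\begin{proof}
  Write $A_i\defeq(i=0)*X$, $B_i\defeq X^{(i=1)}$ and $s_i\defeq\sigma_{X,i}$. Let $j\leq i$. Restriction $B_i\to B_j$ is precomposition with $(j=1)\to(i=1)$, which is the identity when $j$ is $i$.

  Since $(i=0)$ implies $(j=0)$, both $A_j$ and $B_j$ are $(i=0)$-connected. By Lemma~\ref{lem:join}(2), maps from $A_i$ into either of them correspond to maps from $X$. Let restriction $A_i\to A_j$ be the map corresponding to $\eta\colon X\to A_j$. When $j$ is $i$, this is the identity. The two maps $a\mapsto s_j(a|_j)$ and $a\mapsto(s_ia)|_j$ both correspond to $\const\colon X\to B_j$, so they are equal.

  Finally, $s_0$ is a map between contractible types. We have $s_1\circ\eta=\const$, where $\const\colon X\to X^{(1=1)}$ is an equivalence, and so is $\eta\colon X\to(1=0)*X$ by Lemma~\ref{lem:join}(1). Hence $s_1$ is an equivalence.
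\end{proof}

\section{Local subuniverses}

A type $C$ is \emph{orthogonal} to a map $m$ when precomposition $C^m$ is an equivalence.

\begin{definition}
  A type is
  \begin{itemize}
    \item \emph{Sierpi\'nski complete} when it is orthogonal to $\sigma_X$ for all $(0=1)$-connected $X$;
    \item \emph{little-Sierpi\'nski complete} when it is orthogonal to $\sigma_{(i=1)}$ for all $i:\II$;
    \item \emph{based Segal complete} when it is orthogonal to $\kappa_i$ for all $i:\II$;
    \item \emph{Segal complete} when it is orthogonal to $\Horn\hookrightarrow\Delta^2$.
  \end{itemize}
\end{definition}

\subsection{Little cones suffice}

We use completeness only to recover the top value of a map on $\II/i$ from its values on $K_i$.

\begin{definition}
  An \emph{extrapolation} on $C$ is a family of maps $E_i\colon C^{K_i}\to C$, for $i:\II$, with identifications
  \begin{equation}\label{eq:E}
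    E_i(h\circ\kappa_i)=h(i)\qquad\text{for all } h\colon\II/i\to C.
  \end{equation}
\end{definition}

\begin{lemma}\label{lem:extrapolation}
  Every little-Sierpi\'nski complete type has an extrapolation.
\end{lemma}

\begin{proof}
  Write $\overline{k}\colon\Lift(i=1)\to C$ for the unique extension of $k\colon K_i\to C$, and set $E_i(k)\defeq\overline{k}(i)$. Given $h\colon\II/i\to C$, define $h'\colon\Lift(i=1)\to C$ by $h'(j)\defeq h(i\sqcap j)$. Along the inclusions \eqref{eq:chain}, the map $h'$ restricts to $h$, and hence to $h\circ\kappa_i$. Therefore $\overline{h\circ\kappa_i}=h'$, and $E_i(h\circ\kappa_i)=h'(i)=h(i)$.
\end{proof}

\begin{theorem}\label{thm:endpoint}
  A type $C$ with an extrapolation is orthogonal to $\Sigma s\colon\Sigma A\to\Sigma B$ for every endpoint equivalence $s$.
\end{theorem}

\begin{proof}
  Let $i:\II$ and $j:K_i$. Then $j\leq i$, so we have a commuting square
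  \[
    \begin{tikzcd}[column sep=large, row sep=large]
      A_i \ar[r,"{(-)|_j}"]\ar[d,"s_i"'] & A_j\ar[d,"s_j"]\\
      B_i \ar[r,"{(-)|_j}"']\ar[ur,dashed,"d_{ij}" description] & B_j.
    \end{tikzcd}
  \]
  As $j=0$ or $i=1$, one of the vertical maps is an equivalence. Lemma~\ref{lem:filler} gives $d_{ij}$ with
  \begin{equation}\label{eq:d}
    d_{ij}(s_ia)=a|_j,\qquad s_j(d_{ij}b)=b|_j.
  \end{equation}
  For $f\colon\Sigma A\to C$, define $\hat f\colon\Sigma B\to C$ by
  \[
    \hat f(i,b)\defeq E_i\bigl(\lambda (j:K_i).\,f(j,d_{ij}b)\bigr).
  \]

  For any $f$ and any $a:A_i$, we have
  \[
    \hat f(i,s_ia)
    \overset{\eqref{eq:d}}{=}E_i\bigl(\lambda j.\,f(j,a|_j)\bigr)
    \overset{\eqref{eq:E}}{=}f(i,a|_i)
    =f(i,a).
  \]
  If $f$ is $g\circ\Sigma s$ for some $g\colon\Sigma B\to C$, then for any $b:B_i$ we have
  \[
    \hat f(i,b)
    \overset{\eqref{eq:d}}{=}E_i\bigl(\lambda j.\,g(j,b|_j)\bigr)
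    \overset{\eqref{eq:E}}{=}g(i,b|_i)
    =g(i,b).
  \]
  In both lines \eqref{eq:E} applies because restriction is defined for all $j:\II/i$. Thus $f\mapsto\hat f$ is both a section and a retraction of $C^{\Sigma s}$, which is therefore an equivalence.
\end{proof}

\begin{corollary}[{Bakke, Sterling, Williams and Ye~\cite{BSWY}}]\label{cor:main}
  Sierpi\'nski completeness and little-Sierpi\'nski completeness are equivalent for every type.
\end{corollary}

\begin{proof}
  Each little comparison map is a comparison map, which gives one direction. For the other, combine Lemma~\ref{lem:extrapolation}, Theorem~\ref{thm:endpoint} and Lemma~\ref{lem:sigma}.
\end{proof}

\begin{remark}
  The statement mechanised in \cite{BSWY} says that, for little-Sierpi\'nski complete $C$, every triple
  \[
    c:C,\qquad \gamma\colon\II\times X\to C,\qquad H:\textstyle\prod_{(x:X)}c=\gamma(0,x)
  \]
  has an extension to $\Lift(X)$ whose restriction agrees with all three components. Such triples are maps $X_\bot\to C$ by the universal property of the pushout, and their types of extensions are the fibres of $C^{\sigma_X}$. Corollary~\ref{cor:main} shows that these are contractible, so it includes the coherence with $H$.

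  We did not have to compute that coherence because we eliminate out of a join or disjunction only where the result is unique, in Lemmas~\ref{lem:join} and~\ref{lem:filler}. Both uses take place before any map into $C$ is considered.
\end{remark}

\begin{corollary}[\cite{BSWY}]
  In any universe containing $\II$, the Sierpi\'nski complete types form an accessible reflective subuniverse.
\end{corollary}

\begin{proof}
  The types orthogonal to a small family of maps between small types form a reflective subuniverse, whose reflector is a higher inductive type~\cite[\S 2.2]{RSS}; such subuniverses are called accessible. By Corollary~\ref{cor:main}, we may take the family of embeddings $(\sigma_{(i=1)})_{i:\II}$.
\end{proof}

\subsection{Sierpi\'nski = based Segal completeness}\label{sec:based}

In \cite{BSWY} these two conditions are identified when $\II$ is \emph{conservative}, meaning that $(j=1)\to(i=1)$ implies $j\leq i$. In that case the second inclusion in \eqref{eq:chain} is an equality. Theorem~\ref{thm:endpoint} makes the assumption unnecessary.

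\begin{corollary}\label{cor:based}
  A type is Sierpi\'nski complete if and only if it is based Segal complete, if and only if it has an extrapolation.
\end{corollary}

\begin{proof}
  A Sierpi\'nski complete type has an extrapolation by Lemma~\ref{lem:extrapolation}. So does a based Segal complete type: extend along $\kappa_i$ and evaluate at $i$.

  For the converses, by Theorem~\ref{thm:endpoint} and Lemma~\ref{lem:sigma} it remains to see that $\kappa_i$ is the sum of an endpoint equivalence. It is the sum over $j$ of the implications
  \[
    (j=0)\lor(i=1)\;\longrightarrow\;(j\leq i).
  \]
  Both sides are propositions and are downward closed in $j$, so they have restrictions and all the required identifications hold. At $j=0$ both are true, and at $j=1$ both are equivalent to $(i=1)$.
\end{proof}

\begin{observation}
  A Sierpi\'nski complete type is Segal complete. It is also orthogonal to the comparison map
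  \[
    \textstyle\sum_{(y:Y)}\mathsf{fib}_p(y)_\bot\to\sum_{(y:Y)}\Lift(\mathsf{fib}_p(y))
  \]
  out of the open mapping cylinder of any map $p\colon Z\to Y$ with $(0=1)$-connected fibres.
\end{observation}

\begin{proof}
  Precomposition with a sum of maps is the product of the precompositions with the summands. Apply this to the maps $\kappa_i$, using Corollary~\ref{cor:based}, and to the maps $\sigma_{\mathsf{fib}_p(y)}$.
\end{proof}

\subsection{Sierpi\'nski \texorpdfstring{$\neq$}{!=} Segal completeness}\label{sec:strict}

This last subsection is not needed for the main theorem. We assume \emph{Phoa's principle}: every $\alpha\colon\II\to\II$ satisfies $\alpha(i)=\alpha(0)\sqcup(i\sqcap\alpha(1))$. In particular, every such $\alpha$ is monotone. As in \cite[\S 4.1]{BSWY}, the little cones separate the two conditions. We replace the properness argument given there by downward closure, using the interpolation formula for triangles from \cite{PS}.

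\begin{lemma}\label{lem:down}
  Under Phoa's principle, every downward closed subset $U\subseteq\II$ is Segal complete.
\end{lemma}

\begin{proof}
  Given $\beta\colon\Horn\to U$, define
  \[
    \overline\beta(i,j)\defeq\beta(i,0)\sqcup(j\sqcap\beta(1,1))\qquad(j\leq i).
  \]
  Monotonicity gives $\beta(i,0)\leq\beta(1,0)\leq\beta(1,1)$. So $\overline\beta(i,j)\leq\beta(1,1)$, and $\overline\beta$ takes values in $U$. It agrees with $\beta$ when $j=0$, and by Phoa's principle also when $i=1$.

  Let $\alpha$ be any extension of $\beta$. Applying Phoa's principle to $j\mapsto\alpha(i,i\sqcap j)$ and then to $i\mapsto\alpha(i,i)$, we obtain for $j\leq i$
  \[
    \alpha(i,j)=\alpha(i,0)\sqcup(j\sqcap\alpha(i,i))
    =\alpha(i,0)\sqcup(j\sqcap\alpha(0,0))\sqcup(j\sqcap\alpha(1,1)).
  \]
  This is $\overline\beta(i,j)$ because $\alpha(0,0)\leq\alpha(i,0)$. As $U$ is a set, the type of extensions is contractible.
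\end{proof}

\begin{corollary}
  Under Phoa's principle, if every Segal complete type is Sierpi\'nski complete, then $0=1$.
\end{corollary}

\begin{proof}
  Fix $i:\II$. Both $K_i$ and $\II$ are downward closed, so both are based Segal complete by Lemma~\ref{lem:down}, the hypothesis and Corollary~\ref{cor:based}. Extend the identity of $K_i$ to $r\colon\II/i\to K_i$. As a map into $\II$, it agrees on $K_i$ with the inclusion of $\II/i$, and hence equals that inclusion. So $i=r(i)$ lies in $K_i$, which says that $i=0$ or $i=1$.

  Every element of $\II$ therefore has a complement. Complements in a distributive lattice are unique, so they define a function $\II\to\II$ exchanging $0$ and $1$. This function is monotone, whence $1\leq0$.
\end{proof}

\end{document}
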